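\documentclass[runningheads]{llncs}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\SW}{\mathrm{SW}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\FR}{\mathrm{FR}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\AVG}{\ensuremath{\mathrm{AVG}}}
\newcommand{\MAX}{\ensuremath{\mathrm{MAX}}}
\newcommand{\MIX}{\ensuremath{\mathrm{MIX}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{Nearly Optimal Multi-Resource Allocation with the Guarantees of Dominant Resource Fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Nearly Optimal Multi-Resource Allocation}
\institute{}
\maketitle

\begin{abstract}
We study how to divide $m$ resources among $n$ agents with Leontief preferences while keeping the four properties of Dominant Resource Fairness (DRF): share incentive, envy-freeness, Pareto optimality and strategyproofness. For $m\ge3$, every such mechanism is known to lose a factor $m$ in social welfare, even against the best fair allocation. We show that the four properties are nevertheless compatible with nearly optimal efficiency for every $m$.

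Our main mechanism obtains an $\frac{n}{n+m-1}$ fraction of the optimal Nash welfare. It gives all but $O(m/\varepsilon^2)$ agents their competitive equilibrium utility up to a factor $1\pm\varepsilon$. We prove that the price of strategyproofness is $1+\Theta(\min\{m,n\}/n)$ for Nash welfare, that it tends to $1$ as $n$ grows for every $p$-mean welfare with $p\le0$, and that it is $\Theta_p(\min\{m^p,n^{p/(1+p)}\})$ for $0<p\le1$. For social welfare we also locate the source of the factor $m$. For fixed $m\ge 3$, the price tends to $1$ if all normalized demands are $\omega(\log^{m+1}n/n)$, and to $m$ if demands of size $o(1/n)$ are allowed.
\end{abstract}

\section{Introduction}

The users of a computing cluster need resources such as CPU, memory and bandwidth in fixed proportions, which only they know. The standard way to share the cluster is \emph{Dominant Resource Fairness (DRF)}, due to Ghodsi et al.~\cite{Ghodsi}. Its appeal rests on four properties: \emph{share incentive (SI)}, \emph{envy-freeness (EF)}, \emph{Pareto optimality (PO)} and \emph{strategyproofness (SP)}.

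The main alternative is the \emph{competitive equilibrium from equal incomes (CEEI)}, also called proportional fairness, which maximizes the Nash welfare. CEEI charges more for scarce resources and can be far more efficient than DRF~\cite{BR}. However, it can be manipulated, which is a principal reason why Ghodsi et al.\ rejected it. The Partial Allocation mechanism of Cole, Gkatzelis and Goel~\cite{CGG} restores SP by discarding resources. It gives up SI and PO, and its loss approaches a factor $e$ even when many agents share a single resource.

How efficient can a mechanism with all four properties be? Beyond two resources, the known answers are negative. Parkes, Procaccia and Shah~\cite{PPS} show that each of SI, EF and SP alone forces a loss of a factor $m$ in social welfare, where $m$ is the number of resources. Bei, Li and Luo~\cite{BLL} therefore compare a mechanism with the best allocation that satisfies SI and EF. They call the resulting measure the \emph{fair-ratio}, and its best value under the four properties the \emph{price of SP}. They improve on DRF for $m=2$. But they also prove that the price of SP is $m$ for social welfare when $m\ge4$, and infinite for utilization when $m\ge3$. Recently, Lou and Luo~\cite{LL} showed that the price for social welfare is $1+\Theta(1/n)$ for $m=2$ and $n$ agents, and is $m$ for every $m\ge3$.

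In this work we show that these lower bounds do not rule out nearly optimal mechanisms. For any fixed number of resources and many agents, the four properties can hold exactly while almost every agent receives almost its CEEI bundle. Even for social welfare and utilization, the lower bounds disappear when demands are not extremely small.

\subsection{Our results}

All our mechanisms are deterministic and satisfy SI, EF, PO and SP on every instance. They come from one family (Theorem~\ref{thm:family}). As in DRF, the agents' shares grow until a resource runs out, but the speeds may depend on all reports. We observe that SP survives as long as a lie never improves the liar's speed \emph{relative to that of any other agent}. This leaves enough freedom to learn equilibrium prices from the reports.

Our main mechanism $\AVG$ lets agent $i$ grow at speed
\[
\int\prod_{j\ne i}(\omega\cdot\bd_j)\,d\omega ,
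\]
where $\bd_j$ is the demand vector of agent $j$ and $\omega$ ranges over the price simplex. Its Nash welfare is within a factor $1+\frac{m-1}{n}$ of the optimum. At most $4(m-1)/\varepsilon^2$ agents, regardless of $n$, differ from their CEEI utility by more than an $\varepsilon$ fraction (Theorem~\ref{thm:avg}). In contrast, DRF can lose a factor $\Omega(m/\log m)$ for arbitrarily large $n$. To our knowledge, the best previous Nash welfare ratio for general $m$ was $e$, even among mechanisms required only to be SP.

We then consider the $p$-mean of the utilities, which includes Nash welfare ($p=0$) and social welfare ($p=1$). A generalization of $\AVG$ is asymptotically optimal for each $p<0$. A second mechanism $\MAX$ gives every agent at least $1/e$ of its CEEI utility, for all $n$ and $m$. Our lower bounds show that $\MAX$ has the optimal order for all $p\in(0,1]$ at once. In particular, its fair-ratio for social welfare is $O(\min\{m,\sqrt n\})$, whereas that of DRF is $\Theta(\min\{m,n\})$. Table~\ref{tab} summarizes these results.

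Finally, we consider social welfare and utilization when all normalized demands are at least $\kappa$. For fixed $m$, our mechanism $\MIX$ comes within an additive $o(1)$ of the fair optimum once $\kappa n/\log^{m+1}n\to\infty$. For social welfare this condition is tight up to the logarithmic factor.

\begin{table}[t]
\caption{The price of SP. The last three rows are for fixed $m\ge3$ and $n\to\infty$, on instances whose normalized demands are at least $\kappa$.}\label{tab}
\centering
\setlength{\tabcolsep}{8pt}\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lll@{}}
\toprule
Objective & Price of SP & \\ \midrule
$p$-mean, $p<0$ & at most $\exp(O_p(m^2/n))$ & Theorem~\ref{thm:neg}\\
Nash welfare & $1+\Theta(\min\{m,n\}/n)$ & Theorem~\ref{thm:price}\\
$p$-mean, $0<p\le1$ & $\Theta_p(\min\{m^p,n^{p/(1+p)}\})$ & Theorem~\ref{thm:price}\\ \midrule
Social welfare, $\kappa n/\log^{m+1}n\to\infty$ & $1+o(1)$ & Theorem~\ref{thm:threshold}\\
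Social welfare, $\kappa n\to0$ & $m-o(1)$ & Theorem~\ref{thm:threshold}\\
Utilization, constant $\kappa$ & $1+o(1)$ & Theorem~\ref{thm:threshold}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related work}

The closest papers are \cite{BLL,LL,CGG}. Li and Xue~\cite{LX} and Bei et al.~\cite{BLL} give families of strategyproof rules in which each agent's path of growth is independent of the other reports. For two resources, \cite{BLL,LL} let the relative speed of two groups depend on the reports. The speeds of $\MAX$ are proportional to the utilities of Partial Allocation, and the constant $1/e$ is inherited from~\cite{CGG}. What we add there is that SI and PO can be had as well. Cole et al.\ also approach CEEI for \emph{additive} valuations when all prices are high.

Br\^anzei, Gkatzelis and Mehta~\cite{BGM} obtain nearly optimal Nash welfare for Leontief agents in Nash equilibrium, rather than in dominant strategies. Joe-Wong et al.~\cite{JW} study trade-offs between fairness and efficiency without requiring SP. In classical exchange economies, Barber\`a and Jackson~\cite{BJ} characterize a class of strategyproof rules and show that they stay inefficient as the economy grows. Kovalenkov~\cite{Kov} gives strategyproof mechanisms that generically approximate Walrasian outcomes in large economies. Our guarantees are for the worst case at every $n$.

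Several of our tools come from other areas. For $0/1$ demands, the speeds of $\AVG$ are proportional to the per-flow rates of Massouli\'e's \emph{store-and-forward} bandwidth allocation (see~\cite{Walton}), written in the integral form of McKenna and Mitra~\cite{MM}. Walton~\cite{Walton} proves that this allocation converges to proportional fairness when a fixed set of classes is replicated. We are not aware of earlier work on its incentive properties. The same integral underlies Cover's universal portfolio~\cite{Cover}, and Lemma~\ref{lem:shrink} is an infinitesimal form of the shrinking argument of Blum and Kalai~\cite{BK}. Mechanism $\MIX$ uses the exponential weights of McSherry and Talwar~\cite{MT}, together with the idea of Nissim, Smorodinsky and Tennenholtz~\cite{NST} that a small strict incentive can outweigh a small influence.

\section{Preliminaries}

\subsection{Multi-resource allocation}

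We use the model of~\cite{BLL}. There are $n\ge2$ agents and $m\ge2$ divisible resources, each of supply $1$. Agent $i$ has a \emph{normalized demand vector} $\bd_i$ in
\[
\mathcal D=\{\bd\in(0,1]^m:\max_rd_r=1\},
\]
and an \emph{instance} is a profile $\bI=(\bd_1,\dots,\bd_n)$. An agent with demand $\bd$ has utility $\mu(\bb,\bd)=\min_rb_r/d_r$ for a bundle $\bb$. Inequalities between vectors are coordinatewise. For all $\bd,\bd'\in\mathcal D$,
\begin{equation}\label{eq:mu}
0<\mu(\bd',\bd)\le1\quad\text{and}\quad \bd'\ge\mu(\bd',\bd)\,\bd .
\end{equation}

All allocations are non-wasteful. So an allocation is a vector $u\in\mathbb R^n_{\ge0}$, where agent $i$ receives the bundle $u_i\bd_i$ and has utility $u_i$. The \emph{load} of resource $r$ is $\ell_r(u)=\sum_id_{ir}u_i$. An allocation is \emph{feasible} if all loads are at most $1$, and then $\sum_iu_i\le\sum_r\ell_r(u)\le m$. A \emph{mechanism} maps each instance $\bI$ to a feasible allocation $u(\bI)$.

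\subsection{Properties of mechanisms}

\begin{definition}
A feasible allocation $u$ is \emph{SI} if $u_i\ge\frac1n$ for all $i$. It is \emph{EF} if $u_i\ge\mu(\bd_j,\bd_i)u_j$ for all $i,j$. It is \emph{PO} if no other feasible allocation $x$ satisfies $x\ge u$. A mechanism has one of these properties if all its outputs do.
\end{definition}

We call a feasible allocation \emph{fair} if it is SI and EF. Since demands are positive, PO holds exactly when some resource has load $1$.

\begin{definition}
A \emph{deviation} of agent $i$ is a pair of instances $\bI,\bI'$ that differ only in that $\bd_i$ is replaced by $\bd_i'$. A mechanism is \emph{SP} if $u_i(\bI)\ge\mu(\bd_i',\bd_i)\,u_i(\bI')$ for every deviation.
\end{definition}

When a deviation is fixed, we write $\mu$ for $\mu(\bd'_i,\bd_i)$ and use primes for quantities at $\bI'$.

\subsection{DRF and CEEI}

DRF gives all agents the same utility, as large as feasibility allows.

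To describe CEEI, let $\Omega=\{\omega\in\mathbb R_{\ge0}^m:\sum_r\omega_r=1\}$ be the price simplex, with vertices $e_1,\dots,e_m$. Let $z_i(\omega)=\omega\cdot\bd_i\in(0,1]$. Every feasible $x$ satisfies
\begin{equation}\label{eq:budget}
\sum_iz_i(\omega)x_i=\sum_r\omega_r\ell_r(x)\le1\qquad\text{for all }\omega\in\Omega.
\end{equation}
Let $\omega^*$ maximize $\prod_iz_i(\omega)$. The CEEI allocation is $u_i^*=1/(nz_i(\omega^*))$. The optimality conditions of $\omega^*$ in the directions $e_r-\omega^*$ say precisely that $u^*$ is feasible. It is SI because $z_i\le1$, and EF by~\eqref{eq:mu}. By~\eqref{eq:budget}, every feasible $x$ satisfies
\begin{equation}\label{eq:pf}
\sum_ix_i/u_i^*\le n .
\end{equation}
Hence $u^*$ maximizes the product of the utilities, by the AM--GM inequality.

\subsection{Approximation ratio}

For $p\le1$ with $p\neq0$, the \emph{$p$-mean welfare} is $W_p(u)=(\frac1n\sum_iu_i^p)^{1/p}$. The \emph{Nash welfare} is $W_0(u)=(\prod_iu_i)^{1/n}$. The \emph{social welfare} is $\SW(u)=nW_1(u)$, and the \emph{utilization} is $\U(u)=\min_r\ell_r(u)$.

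\begin{definition}
Fix $n$, $m$ and an objective. The \emph{fair-ratio} of a mechanism is the supremum, over all instances, of the best value of a fair allocation divided by the value of the mechanism's allocation. We write $\FR_p$ for the fair-ratio under $W_p$. The \emph{price of SP} is the infimum of the fair-ratio over all mechanisms that satisfy SI, EF, PO and SP.
\end{definition}

Every SI mechanism has $\FR_p\le m$. Our upper bounds in Section~\ref{sec:nash} hold even against the best feasible allocation.

\myparagraph{Example 1.}
Suppose that $n_r$ agents demand only resource $r$, where zero demands are understood as limits. CEEI gives each of them $1/n_r$, whereas DRF gives every agent $1/\max_rn_r$. Let $a=\lceil m/\ln m\rceil$, $n_1=ah$ and $n_2=\dots=n_m=h$. For every $h$, DRF loses a factor $a^{(m-1)/(m-1+a)}=\Omega(m/\log m)$ in Nash welfare. If instead half of the agents demand resource $1$ and the rest are spread evenly, then DRF loses a factor $\Omega(\min\{m,n\})$ in social welfare.

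\section{A Family of Mechanisms}

A \emph{speed rule} assigns to each instance a vector $s(\bI)\in\mathbb R^n_{>0}$. It defines a mechanism $F_s$ with two steps. In step~1, the mechanism computes $s=s(\bI)$. In step~2, it outputs
\[
u_i=\max\{1/n,\ ts_i\}
\]
for the largest $t$ that makes this allocation feasible.

The loads are continuous, nondecreasing and unbounded in $t$, and they are at most $1$ for small $t>0$. So this $t$ exists and is positive, and some resource is used up. Multiplying all speeds on an instance by a common positive factor does not change the output.

\begin{definition}
A speed rule is \emph{regular} if it satisfies the following conditions.
\begin{enumerate}
\item[(R1)] $s_i(\bI)\ge\mu(\bd_j,\bd_i)\,s_j(\bI)$ for every instance and all $i,j$.
\item[(R2)] $\mu\, s_i(\bI')/s_i(\bI)\le s_j(\bI')/s_j(\bI)$ for every deviation of an agent $i$ and all $j\ne i$.
\end{enumerate}
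\end{definition}

\begin{theorem}\label{thm:family}
For every regular speed rule $s$, mechanism $F_s$ satisfies SI, EF, PO and SP.
\end{theorem}

\begin{proof}
SI and PO hold by construction. EF follows from (R1) and $\mu(\bd_j,\bd_i)\le1$.

Suppose that a deviation of agent $i$ is profitable, that is, $\mu u_i'>u_i$. Then $u'_i>1/n$, so $u_i'=t's_i'$. Since $u_i\ge ts_i$, we get $\mu t's_i'>ts_i$. By (R2), $t's_j'>ts_j$ for all $j\ne i$, and hence $u_j'\ge u_j$. By~\eqref{eq:mu}, agent $i$ receives $u_i'd_{ir}'\ge\mu u_i'd_{ir}>u_id_{ir}$ of each resource $r$. So every load is strictly larger at $\bI'$ than at $\bI$. This is impossible, since some load at $\bI$ equals $1$.\qed
\end{proof}

We build regular rules from simple pieces. A \emph{menu} is a function $f:\mathcal D\to\mathbb R_{>0}$ such that $f(\bd)\ge\mu(\bd',\bd)f(\bd')$ for all $\bd,\bd'$. In words, if each report $\bd$ is answered by the bundle $f(\bd)\bd$, then no agent gains by lying. DRF uses the constant menu. The next lemma lets us combine menus with weights that depend on the reports.

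\begin{lemma}\label{lem:mix}
Let $(f_\theta)$ be a family of menus with weights $w_\theta(\bI)\ge0$. Suppose that for every deviation of an agent $i$ there is a number $c>0$ such that, for all $\theta$,
\begin{equation}\label{eq:cond}
w_\theta(\bI')\ge c\,w_\theta(\bI)\quad\text{and}\quad
\mu\,w_\theta(\bI')f_\theta(\bd_i')\le c\,w_\theta(\bI)f_\theta(\bd_i).
\end{equation}
Let $s_j(\bI)$ be the integral of $w_\theta(\bI)f_\theta(\bd_j)$ with respect to a fixed measure on $\theta$. If these speeds are finite and positive, then $s$ is regular. The same holds with the supremum in place of the integral.
\end{lemma}

\begin{proof}
(R1) holds for each $\theta$ separately. By~\eqref{eq:cond}, $s_j'\ge cs_j$ for $j\ne i$ and $\mu s_i'\le cs_i$. This gives (R2).\qed
\end{proof}

Guaranteeing $1/n$ to slow agents takes resources from fast ones. The following lemma shows that this never lowers the Nash welfare.

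\begin{lemma}\label{lem:floor}
Let $u$ be the output of step~2 for speeds $s$, and let $\Lambda=\max_r\ell_r(s)$. Then $\frac1n\sum_is_i/u_i\le\Lambda$. In particular, $W_0(u)\ge W_0(s)/\Lambda$.
\end{lemma}

\begin{proof}
Let $r$ be a resource that is used up. We always have $s_i/u_i\le1/t$. If the inequality is strict, then $u_i=1/n$ and so $d_{ir}u_i\le1/n$. Therefore
\[
0\le\sum_i\Big(d_{ir}u_i-\frac1n\Big)\Big(\frac{s_i}{u_i}-\frac1t\Big)=\ell_r(s)-\frac1n\sum_i\frac{s_i}{u_i},
\]
where the equality uses $\sum_i(d_{ir}u_i-1/n)=0$. The second claim follows by AM--GM.\qed
\end{proof}

\section{Nash Welfare and Other Means}\label{sec:nash}

\subsection{Mechanism $\AVG$}

A price vector $\omega$ defines the menu $f_\omega(\bd)=1/(\omega\cdot\bd)$. CEEI uses the single price vector that maximizes $\prod_jz_j(\omega)$. We instead average over all price vectors, with this product as the weight. The resulting mechanism $\AVG$ is $F_s$ with
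\[
s_i(\bI)=\int_\Omega\prod_{j\ne i}z_j(\omega)\,d\omega .
\]

\begin{theorem}\label{thm:avg}
Mechanism $\AVG$ satisfies SI, EF, PO and SP, runs in polynomial time for every fixed $m$, and has
\[
\FR_0(\AVG)\le1+\frac{m-1}{n}.
\]
Moreover, for every instance and every $\varepsilon\in(0,1]$, at most $4(m-1)/\varepsilon^2$ agents have $|u_i/u_i^*-1|\ge\varepsilon$.
\end{theorem}

The proof uses the following lemma, which replaces the optimality conditions of CEEI.

\begin{lemma}\label{lem:shrink}
Let $w$ be positive and continuously differentiable on a neighborhood of $\Omega$. Draw $\omega\in\Omega$ with density proportional to $w$. Then $\E[(e_r-\omega)\cdot\nabla\ln w(\omega)]\le m-1$ for every $r$.
\end{lemma}

\begin{proof}
For $h\in[0,1)$, the map $\omega\mapsto\omega+h(e_r-\omega)$ sends $\Omega$ injectively into itself and multiplies volumes by $(1-h)^{m-1}$. Hence
\[
(1-h)^{m-1}\int_\Omega w(\omega+h(e_r-\omega))\,d\omega\le\int_\Omega w(\omega)\,d\omega ,
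\]
with equality at $h=0$. So the derivative of the left side at $h=0$ is at most $0$, which is the claim.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:avg}]
Apply Lemma~\ref{lem:mix} with $w_\omega=\prod_jz_j(\omega)$ and $c=\mu$. The first inequality in~\eqref{eq:cond} holds because $\omega\cdot\bd_i'\ge\mu\,\omega\cdot\bd_i$. The second is an equality, because $w_\omega f_\omega(\bd_i)$ does not depend on $\bd_i$. Theorem~\ref{thm:family} now gives the four properties.

Draw $\omega$ with density proportional to $w_\omega$, and rescale the speeds to $s_i=\E[1/z_i(\omega)]$. Lemma~\ref{lem:shrink} says that $\E\sum_i(d_{ir}-z_i)/z_i\le m-1$, that is,
\[
\ell_r(s)\le n+m-1\qquad\text{for all }r.
\]
By Jensen's inequality and the definition of $\omega^*$,
\[
\sum_i\ln s_i\ge-\E\sum_i\ln z_i(\omega)\ge-\sum_i\ln z_i(\omega^*)=\sum_i\ln(nu_i^*).
\]
So Lemma~\ref{lem:floor} gives $W_0(u)\ge\frac{n}{n+m-1}W_0(u^*)$.

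Let $\varphi(x)=x-1-\ln x\ge0$. By~\eqref{eq:pf} and the bound just proved,
\[
\sum_i\varphi(u_i/u_i^*)\le-\sum_i\ln(u_i/u_i^*)\le n\ln\Big(1+\frac{m-1}n\Big)\le m-1 .
\]
Since $\varphi(x)\ge\varepsilon^2/4$ whenever $|x-1|\ge\varepsilon$, the claim about individual agents follows.

To compute $s_i$, expand $\prod_{j\ne i}z_j(\omega)$ into at most $n^{m-1}$ monomials. The integral of a monomial $\prod_r\omega_r^{k_r}$ of degree $n-1$ is $\prod_rk_r!$ times a constant that depends only on $n$ and $m$. So the speeds can be found exactly with $O(mn^{m+1})$ arithmetic operations. Step~2 only requires solving $m$ piecewise linear equations in $t$.\qed
\end{proof}

\myparagraph{Example 1 (continued).}
An agent who demands only resource $r$ has speed proportional to $(\prod_kn_k!)/n_r$. Thus $\AVG$ returns exactly the CEEI allocation on these instances.

\subsection{Generalization of $\AVG$}

Let $p=-q<0$, and put $\sigma=1/(1+q)$ and $S(\omega)=\sum_jz_j(\omega)^{1-\sigma}$. Mechanism $\AVG_p$ is $F_s$ with
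\[
s_i(\bI)=\int_\Omega e^{\sigma S(\omega)}z_i(\omega)^{-\sigma}\,d\omega .
\]

\begin{theorem}\label{thm:neg}
For every $p<0$, mechanism $\AVG_p$ satisfies SI, EF, PO and SP, and has
\[
\FR_p(\AVG_p)\le\exp\Big(\frac{(1-p)^2}{|p|}\cdot\frac{m^2}{n}\Big).
\]
\end{theorem}

\begin{proof}
Let $\beta=\sigma(1-\sigma)=|p|/(1-p)^2$. By~\eqref{eq:mu}, $(\omega\cdot\bd)^{-\sigma}$ is a menu. We check~\eqref{eq:cond} for $w_\omega=e^{\sigma S(\omega)}$ and $c=\mu^\beta$. Put $a=-\ln\mu\ge0$ and $y=\ln(z_i'/z_i)\ge-a$. Since $z_i,z_i'\le1$, the mean value theorem gives $\ln(w_\omega'/w_\omega)=\eta y$ for some $\eta\in[0,\beta]$. The two inequalities in~\eqref{eq:cond} become
\[
\eta y\ge-\beta a\quad\text{and}\quad(\sigma-\eta)y+(1-\beta)a\ge0 .
\]
Both follow from $y\ge-a$, $0\le\eta\le\beta\le\sigma$ and $\sigma+\beta\le1$. This proves the four properties.

Draw $\omega$ with density proportional to $w_\omega$, and rescale the speeds to $s_i=\E[z_i^{-\sigma}]\ge1$. Let $S^*=\max_\Omega S$ and $T=S^*+(m-1)/\beta$. Uniform prices show that $S^*\ge n/m$. Lemma~\ref{lem:shrink} gives $\beta\,\E\sum_i(d_{ir}-z_i)z_i^{-\sigma}\le m-1$. Jensen's inequality gives $s_i^{-q}\le\E[z_i^{q\sigma}]$, and $q\sigma=1-\sigma$. Hence
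\[
\max_r\ell_r(s)\le T\quad\text{and}\quad\sum_is_i^{-q}\le S^* .
\]
For any positive feasible $x$, H\"older's inequality and~\eqref{eq:budget} at a maximizer of $S$ give
\[
S^*=\sum_i(z_ix_i)^{1-\sigma}(x_i^{-q})^\sigma\le\Big(\sum_ix_i^{-q}\Big)^\sigma .
\]
So the ratio $\rho=W_p(x)/W_p(u)$ satisfies $\rho^q\le\sum_iu_i^{-q}/(S^*)^{1+q}$. We distinguish two cases.

If $t\ge1/n$, then $u=ts$. Some resource is used up, so $t\ge1/T$. Hence $\rho\le T/S^*$.

If $t<1/n$, then $a_i=s_i/(nu_i)\ge1$ for all $i$, and $\sum_ia_i\le T$ by Lemma~\ref{lem:floor}. Since $nu_i\ge1$,
\[
(nu_i)^{-q}-s_i^{-q}=(nu_i)^{-q}(1-a_i^{-q})\le q(a_i-1).
\]
Summing over $i$ and using $1+v\le e^v$ twice, we get
\[
\rho^q\le\Big(\frac n{S^*}\Big)^q\Big(1+\frac{q(T-n)}{S^*}\Big)\le\exp\Big(\frac{q(T-S^*)}{S^*}\Big).
\]
In both cases $\ln\rho\le(T-S^*)/S^*\le m^2/(\beta n)$.\qed
\end{proof}

\subsection{Mechanism $\MAX$}

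When $m$ is large, $\AVG$ becomes expensive to compute and its guarantee weakens. We address both issues by replacing the integral with a maximum. For $\gamma\ge0$, mechanism $\MAX_\gamma$ is $F_s$ with
\[
s_i(\bI)=\max_{\omega\in\Omega}\ \prod_{j\ne i}z_j(\omega)\prod_r\omega_r^\gamma .
\]
For $\gamma=0$ the last product is omitted, and we write $\MAX$. The logarithm of each speed is the value of a convex program of polynomial size. As for Partial Allocation, these values may be irrational, and the statements below refer to the exact values.

\begin{theorem}\label{thm:max}
For every $\gamma\ge0$, mechanism $\MAX_\gamma$ satisfies SI, EF, PO and SP. Moreover:
\begin{enumerate}
\item[(a)] $\MAX$ gives every agent $i$ utility at least $u_i^*/e$.
\item[(b)] $\FR_p(\MAX)\le e\min\{m^p,n^{p/(1+p)}\}$ for all $p\in[0,1]$.
\item[(c)] $\FR_0(\MAX_\gamma)\le\exp(\sqrt{2m/n})$ for $\gamma=\sqrt{n/(2m)}$.
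\end{enumerate}
\end{theorem}

\begin{proof}
The four properties follow as for $\AVG$, now with $w_\omega=\prod_jz_j(\omega)\prod_r\omega_r^\gamma$ and the supremum in Lemma~\ref{lem:mix}.

Let $\bar\omega$ maximize $w_\omega$. For $\omega\in\Omega$, put $a_j=z_j(\omega)/z_j(\bar\omega)$ and $b_r=\omega_r/\bar\omega_r$. If $\gamma>0$, then $\bar\omega$ is positive. If $\gamma=0$, we omit all terms involving $b_r$. Optimality of $\bar\omega$ gives
\begin{equation}\label{eq:foc}
\sum_j(a_j-1)+\gamma\sum_r(b_r-1)\le0 .
\end{equation}
Taking $\omega=e_r$ shows that $\bar u_i=1/((n+\gamma m)z_i(\bar\omega))$ is feasible. Rescale the speeds so that
\[
\frac{s_i}{\bar u_i}=\max_{\omega\in\Omega}\prod_{j\ne i}a_j\prod_rb_r^\gamma\ \ge1 .
\]

(a) For $\gamma=0$ we have $\bar u=u^*$. By~\eqref{eq:foc}, $\sum_{j\ne i}\ln a_j\le1-a_i\le1$. Hence $u^*\le s\le eu^*$. Since $u^*$ is feasible and SI, the value $t=1/e$ is feasible in step~2. So $u\ge s/e\ge u^*/e$.

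(b) By (a), it suffices to show that $W_p(x)\le\min\{m^p,n^{p/(1+p)}\}W_p(u^*)$ for every feasible $x$. This is clear for $p=0$, so let $p>0$. For a uniformly random agent $i$, let $A=nu_i^*$ and $X=nx_i$. Then $A\ge1$, $X\le n$ and $\E X\le m$. Also $\E[X/A]\le1$ by~\eqref{eq:pf}. H\"older's inequality gives
\begin{align*}
\E X^p&\le(\E[X/A])^{p(1-p)}(\E X)^{p^2}(\E A^p)^{1-p}\le m^{p^2}\,\E A^p,\\
\E X^p&\le n^{\frac{p^2}{1+p}}\,\E X^{\frac p{1+p}}\le n^{\frac{p^2}{1+p}}(\E[X/A])^{\frac p{1+p}}(\E A^p)^{\frac1{1+p}}\le n^{\frac{p^2}{1+p}}\,\E A^p .
\end{align*}
Taking $p$-th roots proves the claim.

(c) Let $b=\min_rb_r$, and note that $a_i\ge b$. Apply $\ln v\le v-1$ to every factor except one that attains $b$. Then~\eqref{eq:foc} gives
\[
\sum_{j\ne i}\ln a_j+\gamma\sum_r\ln b_r\le(1+\gamma)(1-b)+\gamma\ln b\le1-\gamma\ln\Big(1+\frac1\gamma\Big)\le\frac1{2\gamma},
\]
where the second expression is maximized at $b=\gamma/(1+\gamma)$. So all loads of $s$ are at most $e^{1/(2\gamma)}$. By the definition of $\omega^*$, we also have $W_0(s)\ge W_0(\bar u)\ge\frac n{n+\gamma m}W_0(u^*)$. Lemma~\ref{lem:floor} now gives $\FR_0\le\exp(\frac1{2\gamma}+\frac{\gamma m}n)=\exp(\sqrt{2m/n})$.\qed
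\end{proof}

\section{Social Welfare and Utilization}\label{sec:mix}

We now turn to the two objectives of~\cite{BLL}. Call an instance \emph{$\kappa$-bounded} if $d_{ir}\ge\kappa$ for all $i,r$.

\begin{theorem}\label{thm:mix}
Let $n\ge3$, $\kappa\in(0,1]$ and $\Phi\in\{\SW,\U\}$, and let
\[
\varepsilon=\Big(\frac{64\,m^4\,4^m\ln^{m+1}n}{\kappa n}\Big)^{1/(m+4)} .
\]
There is a mechanism that satisfies SI, EF, PO and SP on all instances and has $\Phi(u)\ge\OPT-4m\varepsilon$ on every $\kappa$-bounded instance. Here $\OPT$ is the largest value of $\Phi$ over the fair allocations.
\end{theorem}

Since $\OPT\le m$, DRF suffices if $\varepsilon>1$. So assume that $\varepsilon\le1$. We first define the mechanism, and then prove the theorem in Lemmas~\ref{lem:mix-sp} and~\ref{lem:mix-opt}.

\subsection{Mechanism $\MIX$}

Here we use a richer class of menus than those given by prices. For a finite set $B$ of bundles, let
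\begin{equation}\label{eq:menu}
f_B(\bd)=\max\big(\{1/n\}\cup\{\mu(\bb,\bd):\bb\in B\}\big).
\end{equation}
This is a menu, because $\mu(\bb,\bd)\ge\mu(\bb,\bd')\mu(\bd',\bd)$. Every fair allocation arises from such a menu, namely the one generated by its own bundles. The mechanism averages these menus over a grid and favors those that perform well on the reports.

Set
\[
K=\Big(\frac{4\ln n}\varepsilon\Big)^m,\qquad\lambda=\frac K\varepsilon,\qquad\eta=\frac\varepsilon{2\ln n},\qquad J=\frac{16m^2\lambda}\eta .
\]
The choice of $\varepsilon$ means that
\begin{equation}\label{eq:kappa}
\kappa n=2m^2J/\varepsilon^2 .
\end{equation}
In particular, $1\le J\le n$ and $\kappa\ge1/n$. Let $\Gamma$ be the set of bundles whose coordinates are at most $1/J$ and have the form $e^{-\varepsilon k}$ for an integer $0\le k\le\lceil2\ln n/\varepsilon\rceil$. Then $|\Gamma|\le K$. For $B\subseteq\Gamma$, let $c_{Br}=\max(\{1/n\}\cup\{b_r:\bb\in B\})$. For all $\bd\in\mathcal D$,
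\begin{equation}\label{eq:cap}
d_rf_B(\bd)\le c_{Br}\le1/J\quad\text{and hence}\quad f_B(\bd)\le1/J .
\end{equation}

Given an instance, define
\[
R_r=1-\frac1n\sum_id_{ir}\quad\text{and}\quad E_{Br}=\sum_id_{ir}\Big(f_B(\bd_i)-\frac1n\Big).
\]
Thus $R_r$ is the amount of resource $r$ left after every agent gets utility $1/n$, and $E_{Br}$ is the further amount that $f_B$ needs. We define a penalty and a score by
\[
\rho_B=\max\Big\{1,\ \max_r\frac{E_{Br}+Jc_{Br}}{\max\{R_r,J/n\}}\Big\},\qquad
V_B=\frac{\Phi(f_B(\bd_1),\dots,f_B(\bd_n))}{\rho_B}.
\]
The terms involving $J$ keep the influence of any one agent small. Finally, let $G(\bd)=(\prod_rd_r)^{1/m}$. By~\eqref{eq:mu}, $1/G$ is a menu, and hence so is $\tilde f_B=f_B^{1-\eta}G^{-\eta}$. Mechanism $\MIX$ is $F_s$ with
\[
s_i(\bI)=\sum_{B\subseteq\Gamma}w_B\,\tilde f_B(\bd_i),\qquad\text{where } w_B=e^{\lambda V_B}/\rho_B .
\]

\subsection{Analysis of $\MIX$}

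\begin{lemma}\label{lem:mix-sp}
Mechanism $\MIX$ satisfies SI, EF, PO and SP.
\end{lemma}

\begin{proof}
Fix a deviation of agent $i$. Let $y_r=\ln(d_{ir}'/d_{ir})$ and $\Delta=\max_r|y_r|$. Both demands are normalized, so $\ln\mu=\min_ry_r\le0\le\max_ry_r$. Therefore
\[
\ln\frac{G(\bd_i')}{\mu\,G(\bd_i)}=\frac1m\sum_ry_r-\min_ry_r\ge\frac\Delta m .
\]
As $f_B$ is a menu, it follows that
\begin{equation}\label{eq:strict}
\mu\tilde f_B(\bd_i')\le e^{-\eta\Delta/m}\tilde f_B(\bd_i).
\end{equation}

Next we bound the change in $w_B$. We use the inequalities
\[
\min\{a,b\}\,|\ln(a/b)|\le|a-b|\le\max\{a,b\}\,|\ln(a/b)|\qquad(a,b>0).
\]
The menu property, applied in both directions, shows that $\ln f_B(\bd_i)$ changes by at most $\Delta$. By~\eqref{eq:cap}, $f_B(\bd_i)$ then changes by at most $\Delta/J$, and $d_{ir}f_B(\bd_i)$ by at most $2c_{Br}\Delta$. So the numerator of $V_B$ changes by at most $2\Delta/J$. Also, $R_r$ changes by at most $\Delta/n$, and $E_{Br}$ by at most $3c_{Br}\Delta$. Since $E_{Br}\ge0$, we conclude that $\ln\rho_B$ changes by at most $4\Delta/J$.

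On every instance, the numerator of $V_B$ is at most
\[
\sum_jf_B(\bd_j)\le1+\sum_rE_{Br}\le1+m\rho_B,
\]
so $V_B\le m+1$. Hence $V_B$ changes by at most $(2+4(m+1))\Delta/J\le7m\Delta/J$, and
\[
|\ln(w_B'/w_B)|\le\frac{(7m\lambda+4)\Delta}J\le\frac{8m\lambda\Delta}J=\frac{\eta\Delta}{2m}.
\]
Together with~\eqref{eq:strict}, this gives~\eqref{eq:cond} for $c=e^{-\eta\Delta/(2m)}$. Lemma~\ref{lem:mix} and Theorem~\ref{thm:family} finish the proof.\qed
\end{proof}

\begin{lemma}\label{lem:mix-opt}
On every $\kappa$-bounded instance, $\MIX$ has $\Phi(u)\ge\OPT-4m\varepsilon$.
\end{lemma}

\begin{proof}
Suppose first that $R_r<2J/(\varepsilon n)$ for some $r$. By~\eqref{eq:kappa}, every feasible SI allocation $x$ has $\sum_i(x_i-1/n)\le R_r/\kappa\le\varepsilon$. So all such allocations have values within $\varepsilon$ of each other, and we are done. From now on, $R_r\ge2J/(\varepsilon n)$ for all $r$.

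\paragraph{The mechanism nearly attains the best score.}
Let $\pi$ be the probability distribution with $\pi_B$ proportional to $e^{\lambda V_B}$. Its entropy $H(\pi)$ is at most $\ln2^K\le K$, so
\[
\sum_B\pi_BV_B=\frac1\lambda\Big(\ln\sum_Be^{\lambda V_B}-H(\pi)\Big)\ge\max_BV_B-\varepsilon .
\]
Let $v_i=\sum_B\pi_Bf_B(\bd_i)/\rho_B$. Since $\Phi$ is concave and homogeneous, $\Phi(v)\ge\sum_B\pi_BV_B$. Moreover,
\[
\max\{1/n,v_i\}\le\frac1n+\sum_B\frac{\pi_B}{\rho_B}\Big(f_B(\bd_i)-\frac1n\Big).
\]
The right side defines a feasible allocation, because $E_{Br}/\rho_B\le R_r$ for all $B$ and $r$.

Since $n^{-2}\le f_B(\bd_i)G(\bd_i)\le1$, we have $f_B(\bd_i)\le\tilde f_B(\bd_i)\le e^\varepsilon f_B(\bd_i)$. So the speeds can be rescaled to satisfy $v\le s\le e^\varepsilon v$. Then $t=e^{-\varepsilon}$ is feasible in step~2, and $u\ge e^{-\varepsilon}v$. Hence
\begin{equation}\label{eq:score}
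\Phi(u)\ge e^{-\varepsilon}\max_BV_B-\varepsilon .
\end{equation}

\paragraph{Some score is nearly optimal.}
Let $x$ be an optimal fair allocation. EF gives $x_j\ge\kappa x_i$ for all $i,j$. Since $\sum_jx_j\le m$, we get $x_i\le m/(\kappa n)$.

Call agent $i$ \emph{large} if $d_{ir}x_i>\varepsilon R_r/J$ for some $r$. As $\varepsilon R_r/J\ge2/n$, such an agent has $d_{ir}(x_i-1/n)\ge\varepsilon R_r/(2J)$. On the other hand, $\sum_id_{ir}(x_i-1/n)\le R_r$. So there are at most $2mJ/\varepsilon$ large agents. By~\eqref{eq:kappa}, their total utility is at most $\varepsilon$.

The bundles of the other agents have coordinates in $[n^{-2},1/J]$. Round each of them down to $\Gamma$, and let $B$ be the resulting set. Then $f_B(\bd_i)\ge e^{-\varepsilon}x_i$ for every agent that is not large. Since $x$ is SI and EF, $f_B(\bd_i)\le x_i$ for all agents, so $E_{Br}\le R_r$. Also $Jc_{Br}\le\varepsilon R_r$. Thus $\rho_B\le1+\varepsilon$ and $V_B\ge e^{-2\varepsilon}\OPT-\varepsilon$. By~\eqref{eq:score} and $\OPT\le m$,
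\[
\Phi(u)\ge e^{-3\varepsilon}\OPT-2\varepsilon\ge\OPT-4m\varepsilon .\eqno\qed
\]
\end{proof}

\section{Price of Strategyproofness}

We now prove lower bounds that match the preceding guarantees.

\begin{theorem}\label{thm:price}
For all $n,m\ge2$, the price of SP is $1+\Theta(\min\{m,n\}/n)$ for Nash welfare. For $0<p\le1$, it is $\Theta(\min\{m^p,n^{p/(1+p)}\})$ for $W_p$, with constants that depend only on $p$.
\end{theorem}

\begin{theorem}\label{thm:threshold}
Fix $m\ge3$, let $n\to\infty$, and take the fair-ratio over $\kappa$-bounded instances, where $\kappa=\kappa(n)$. The price of SP for social welfare tends to $1$ if $\kappa n/\ln^{m+1}n\to\infty$, and to $m$ if $\kappa n\to0$. The price of SP for utilization tends to $1$ if $\kappa$ is constant.
\end{theorem}

The upper bounds in Theorem~\ref{thm:price} follow from Theorems~\ref{thm:avg} and~\ref{thm:max}. Those in Theorem~\ref{thm:threshold} follow from Theorem~\ref{thm:mix} and $\FR_1\le m$, since SI implies $\SW\ge1$ and $\U\ge\kappa$. The lower bounds are Lemmas~\ref{lem:lb0} to~\ref{lem:lbk}.

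In this section we describe an agent by an unnormalized positive vector $\bD$. If it receives the bundle $\xi\bD$, we say that it runs $\xi$ \emph{tasks}; its utility is then $\xi\max_rD_r$. We use SP only through the following observation.

\begin{quote}
$(*)$ If an agent's demand changes from $\bD$ to $\bD'\ge\bD$, then its number of tasks does not increase.
\end{quote}

Indeed, the agent with demand $\bD$ would otherwise gain by reporting $\bD'$. Now suppose that the agent has demand $\bD'$ with probability $\theta$ and $\bD$ otherwise, independently of the other agents. Then $(*)$ gives, for every $p>0$,
\begin{equation}\label{eq:corr}
\E\big[\xi^p\,\mathbf 1\{\text{the demand is }\bD'\}\big]\le\theta\,\E[\xi^p].
\end{equation}

\begin{lemma}\label{lem:lb0}
Let $k=\lfloor\min\{m,n\}/2\rfloor$. Every mechanism satisfying SI and SP has $\FR_0\ge\exp(k/(220n))$.
\end{lemma}

\begin{proof}
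Split the agents into $k$ groups of size at least $2$, and assign each group its own pair of resources. Consider a group of size $h$. On its pair, $h-1$ agents demand $(1,\frac{2h-1}{2h-2})$. The last agent demands $(1,\frac12)$ in the \emph{low} state and $(1,\frac34)$ in the \emph{high} state. All other demands equal a small $\tau>0$. The states of the groups are independent and uniform.

Define a reference allocation $x$ as follows. In the low state, each agent of the group gets $1/h$ of the first resource of the pair. In the high state, each gets $1/h$ of the second. The group's use of the remaining resource of the pair is then, respectively,
\[
\frac1h\Big(\frac{2h-1}2+\frac12\Big)=1\qquad\text{and}\qquad\frac1h\Big(\frac{2(h-1)^2}{2h-1}+\frac43\Big)\le1 .
\]
So $x/(1+k\tau)$ is feasible, and $W_0(u^*)\ge W_0(x)/(1+k\tau)$.

Let $\rho_i=u_i/x_i$. Feasibility of $u$ gives $\sum_i\rho_i\le h$ within the group. Hence $-\sum_i\ln\rho_i\ge\sum_i\varphi(\rho_i)$ within the group, where again $\varphi(v)=v-1-\ln v$.

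Fix the states of the other groups. By $(*)$, the last agent has $\rho^{\rm high}\le\frac34\rho^{\rm low}$. So $\rho^{\rm low}\ge\frac87$ or $\rho^{\rm high}\le\frac67$. Both $\varphi(\frac87)$ and $\varphi(\frac67)$ exceed $\frac1{110}$. Thus each group contributes at least $\frac1{220}$ to $\E[-\sum_i\ln\rho_i]$. Some instance therefore has $W_0(x)/W_0(u)\ge\exp(k/(220n))$. Since $u^*$ is fair, letting $\tau\to0$ proves the lemma.\qed
\end{proof}

The next construction uses a device from~\cite{BLL}: two resources with tiny, oppositely ordered demands prevent envy.

\begin{lemma}\label{lem:lbp}
Let $0<p\le1$ and $k=\min\{m-3,\lfloor n^{1/(1+p)}\rfloor\}$. If $k\ge10$, then every mechanism satisfying SI and SP has $\FR_p\ge k^p/(10\cdot6^{1/p})$.
\end{lemma}

If $k<10$, the lower bound in Theorem~\ref{thm:price} holds because the price of SP is at least $1$.

\begin{proof}
Let $\theta=k^{-p}$ and $h=\theta n/k\ge1$.

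\paragraph{Instance construction.}
Split the agents into groups $G_2,\dots,G_{k+1}$ of size at most $2n/k$. Each agent is independently \emph{special} with probability $\theta$. An agent $i\in G_r$ demands $1$ of resource $1$. It demands $k$ of resource $r$ if it is special, and $2$ otherwise. It demands $n^{-2i}$ of resource $m-1$, $n^{-2(n+1-i)}$ of resource $m$, and $\frac14$ of every other resource.

\paragraph{Lower bound for the optimal fair allocation.}
In a feasible allocation, each agent runs at most one task. Because of resources $m-1$ and $m$, any other agent can run at most $n^{-2}$ tasks with that bundle, which gives utility at most $k/n^2\le1/n$. So every feasible SI allocation is EF.

Call a group \emph{good} if it has at most $5h$ special agents. Give utility $1/(10h)\ge1/n$ to each special agent in a good group, and $1/n$ to everyone else. The load of resource $1$ is at most $\frac12+k\cdot\frac1{2k}=1$. Every other load is at most $\frac2k+\frac12+\frac14\le1$. So this allocation $x$ is fair.

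By Markov's inequality, with probability at least $\frac12$ a given agent has at most $4h$ other special agents in its group. So it is special and in a good group with probability at least $\theta/2$. Hence
\[
\E\,(nW_p(x))^p\ge\frac\theta2\Big(\frac k{10\theta}\Big)^p=\frac{k^{p^2}}{2\cdot10^p}.
\]

\paragraph{Upper bound for the mechanism.}
Let $\xi_i$ be the number of tasks of agent $i$. Resource $1$ gives $\sum_i\xi_i\le1$, so $\frac1n\sum_i(n\xi_i)^p\le1$ by concavity. By~\eqref{eq:corr},
\[
\E\,(nW_p(u))^p\le(2^p+\theta k^p)\,\E\,\frac1n\sum_i(n\xi_i)^p\le3 .
\]
Comparing the two expectations gives an instance with the claimed ratio.\qed
\end{proof}

The last lemma uses a harmonic weighting argument, which goes back to~\cite{BLL}. Such an argument gives the factor $m$ for unrestricted demands in~\cite{LL}, where the case $m=3$ is also credited to Fithian, Niazadeh and Nuti. We need a version in which all normalized demands are $\Omega(1/n)$.

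\begin{lemma}\label{lem:lbk}
For all $m\ge3$ and $\delta>0$, there is $c>0$ with the following property. For all large $n$, every mechanism satisfying SI and SP has fair-ratio at least $m-\delta$ for social welfare on $(c/n)$-bounded instances.
\end{lemma}

\begin{proof}
Let $k=m-1$. Fix $\varepsilon\in(0,\frac12)$ and an integer $H$ with $H^{-\varepsilon}\le\varepsilon$, so that $1/H\le\varepsilon^2$. The constants in $O(1/n)$ below depend only on $m$ and $H$.

\paragraph{Instance construction.}
There are $n-kH$ \emph{base} agents with demand $(1,H^{-2},\dots,H^{-2})$. For each $r\in\{2,\dots,m\}$ there is a group $G_r$ of $H$ agents. Its $j$-th agent is independently special with probability $\varepsilon/j$. This agent demands $1$ of resource $1$. It demands $A_j=2(1-\varepsilon)jn/H$ of resource $r$ if it is special, and $2$ otherwise. It demands $\tau_j=H^{3(j-H-1)}$ of each remaining resource; there is at least one, as $m\ge3$. For large $n$ we have $2\le A_j\le2n$, so all normalized demands are at least $\tau_1/(2n)$.

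\paragraph{Lower bound for the optimal fair allocation.}
If $G_r$ has a special agent, let $j$ be the first one, and let $\bb_r$ be the bundle for $H/(2jn)$ of its tasks. This bundle contains $1-\varepsilon$ of resource $r$, and at most $H^{-2}/n$ of each resource other than $1$ and $r$. Let $B$ be the set of these bundles, and let $x_i=f_B(\bd_i)$ as in~\eqref{eq:menu}. The inequalities for SI and EF hold automatically, so we only need to check feasibility.

Agents outside $G_r$ value $\bb_r$ at most $1/n$. So each base agent has utility $1/n$. Each agent of $G_r$ either has utility $1/n$, and then runs at most $1/(2n)$ tasks, or receives a part of $\bb_r$. In the second case it runs at most $H/(2jn)$ tasks. If it also comes after $j$, then it runs at most $H^{-2}/(2n)$ tasks, because $\tau_{j'}\ge H^3\tau_j$ for $j'>j$.

So each group uses at most $H/n$ of resource $1$, and the load of resource $1$ is at most $1$. Of resource $r$, the first special agent of $G_r$ uses $1-\varepsilon$, and the later agents of $G_r$ use at most $1/H+O(1/n)$ in total. The base agents use at most $H^{-2}$, and everyone else uses $O(1/n)$. The sum is below $1$ for large $n$. Thus $x$ is fair.

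A group has no special agent with probability $\prod_j(1-\varepsilon/j)\le H^{-\varepsilon}\le\varepsilon$. Hence
\[
\E\,\SW(x)\ge1+k(1-\varepsilon)^2-O(1/n).
\]

\paragraph{Upper bound for the mechanism.}
The base agents have total utility at most $1$. By SI, they leave at most $kH/n$ of resource $1$, so the groups run at most $kH/n$ tasks in total. Since $A_j\cdot\varepsilon/j\le2\varepsilon n/H$, inequality~\eqref{eq:corr} gives
\[
\E\,\SW(u)\le1+\Big(2+\frac{2\varepsilon n}H\Big)\frac{kH}n=1+2k\varepsilon+O(1/n).
\]
For small $\varepsilon$ and large $n$, the ratio of the two expectations exceeds $m-\delta$. So the lemma holds with $c=\tau_1/2$.\qed
\end{proof}

\section{Conclusion}

For any fixed number of resources, the four properties of DRF cost a vanishing fraction of the $p$-mean welfare for every $p\le0$. In particular, they can be combined with an allocation that is close to CEEI for almost all agents. Against the fair benchmark, the cost in social welfare also vanishes, unless normalized demands can be as small as about $1/n$.

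Several questions remain. We have assumed positive demands, as in~\cite{BLL,LL}. With zero demands PO is a stronger requirement, and we do not know whether the same bounds can be achieved. We have only considered deviations by single agents, whereas DRF also resists coalitions~\cite{PPS}. Finally, it would be useful to obtain the ratio $1+O(m/n)$ in time polynomial in both $n$ and $m$, and to find a practical counterpart of $\MIX$, which sums over quasi-polynomially many menus even for constant $m$ and $\varepsilon$.

\end{document}
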